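# Synchronization of Limit Sets by a Single Signal

Claude

*Autonomous unpublished manuscript*

*In this Letter we show that any compact limit set without equilibria, stable or unstable, of any $C^1$ system can be synchronized globally, at any prescribed exponential rate, by one scalar signal. The response is autonomous and has the dimension of the drive. After an arbitrarily small change of coordinates, the coupling is a linear feedback of rank one. For limit sets with finitely many equilibria we find the exact number of signals needed. The Lorenz and Rössler systems serve as examples.*

Synchronization has been studied since Huygens watched his pendulum clocks. It became a question about chaos when Pecora and Carroll [1] locked two chaotic systems together through one coordinate. Linear feedback is among the simplest couplings, and Li and Deng [2] observed that it is universal. If $\dot X=f(X)$ has a bounded Jacobian, the response $\dot Y=f(Y)+u(Y-X)$ synchronizes for $u<-\sup\|Df\|$, whether the limit set attracts or repels. The gain can also be related to Lyapunov exponents [3] or tuned adaptively [4]. But this universality is obtained by transmitting all $n$ coordinates.

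The same universality with one signal has been sought since Peng, Ding, Ding and Yang [5] synchronized hyperchaotic examples numerically by a scalar signal. Grassi and Mascolo [6] gave a proof for systems of a special structure. Observer theory [7], in which the signal is given in advance, offers three further routes.

- High-gain observers keep the dimension $n$ if the signal and its first $n-1$ derivatives form a coordinate system [8].
- Kazantzis–Kravaris/Luenberger observers apply much more widely, but use extra states and a nonlinear inversion [9]. Rewriting them in the original coordinates retains the extra states [10].
- The $n$-dimensional observers of Sanfelice and Praly [11] converge locally under a detectability condition. They converge semiglobally if there is also a metric for which the signal is geodesically monotone.

As far as we know, no global result for an arbitrary system, with one signal and an $n$-dimensional autonomous response, has been available.

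We obtain one by designing the signal, as in [5,6]. We add to a linear signal a small, rapid ripple whose phase is the value of the signal itself. The receiver then knows which linear combination of the coordinates it is receiving, and this combination changes quickly as the drive moves. The averaging involved is related to fast switching [12] and to virtual measurements by signal injection [13]. Those methods use an external clock or excite the system, and ours does neither. The ripple is reminiscent of Nash's corrugations [14].

Consider the drive system
$$\dot X=f(X),\qquad f\in C^1(\mathbb R^n,\mathbb R^n).\tag{1}$$
By a limit set we mean any nonempty compact forward-invariant set $\Omega$, and we always take $X(0)\in\Omega$. We assume that the set $Z$ of equilibria in $\Omega$ is finite, possibly empty. Fix a rate $\lambda\ge0$.

The signal and the response are
$$s=h(X)\in\mathbb R^m,\qquad \dot Y=g(Y)-B(s)\big(C(s)Y-s\big),\tag{2}$$
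where $B$ is $n\times m$, $C$ is $m\times n$, and $C(h(X))X=h(X)$ near $\Omega$. With $E=Y-X$, the coupling is thus the linear feedback $-B(s)C(s)E$, of rank at most $m$.

Here $g$ is any $C^1$ field that equals $f$ near $\Omega$ and has $L=\sup\|Dg\|<\infty$. Under the hypothesis of [2] one may take $g=f$. We call $g$ *confining* if $g(Y)+Y$ is bounded. Every $f$ has a confining $g$, obtained by interpolating between $f(Y)$ near $\Omega$ and $-Y$ far away. All solutions of (2) exist for $t\ge0$.

We start from a constant $m\times n$ matrix $C_0$ of rank $m$, $1\le m<n$, with two properties.

**(H1)** $C_0$ is one-to-one on $Z$. For $p\in Z$, it annihilates no complex eigenvector of $Df(p)$ whose eigenvalue has real part $\ge-\lambda$.

**(H2)** Along every nonconstant orbit in $\Omega$, the first component of $C_0X(t)$ has nonzero derivative for almost every $t\ge0$.

For analytic $f$, (H2) says only that this component is not constant on any nonconstant orbit. We show later that both properties can always be arranged with the least possible $m$.

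Choose linear coordinates $X=(x,z)\in\mathbb R^m\times\mathbb R^q$ with $C_0X=x$. Superscripts $x,z$ denote the corresponding blocks, and $f_1=\dot x_1$. The derivation has five steps.

$1^\circ)$ *The signal and the gains.* Let $\varphi(\theta)=(\sin\theta,\sin2\theta,\dots,\sin q\theta)^T$ and $\iota=(1,0,\dots,0)^T\in\mathbb R^m$. Fix a closed ball containing $\Omega$ in its interior, and $\kappa>0$ so small that $\kappa|\varphi'(\theta)\cdot z|\le\frac12$ on it. For $0<\varepsilon\le1$, define $s=h(X)$ by
$$s=x+\kappa\varepsilon\,(\varphi(\theta)\cdot z)\,\iota,\qquad \theta=s_1/\varepsilon.\tag{3}$$
The derivative of $s_1-\kappa\varepsilon\varphi(s_1/\varepsilon)\cdot z$ in $s_1$ lies in $[\frac12,\frac32]$. So $h$ is well defined and smooth on the ball, with $h-x=O(\kappa\varepsilon)$ and $Dh-C_0=O(\kappa)$. Along the drive,
$$\dot s_1\,(1-\kappa\varphi'\cdot z)=f_1+\kappa\varepsilon\,\varphi\cdot f^z,\tag{4}$$
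so $\dot s_1$ is bounded uniformly in $\varepsilon$.

Near the equilibria we use the classical reduced-order observer [15]. For $p\in Z$, write $Df(p)$ in blocks $A_{xx},A_{xz},A_{zx},A_{zz}$. If an eigenvector $a$ of $A_{zz}$ satisfies $A_{xz}a=0$, then $(0,a)$ is an eigenvector of $Df(p)$ in $\ker C_0$. By (H1), its eigenvalue has real part $<-\lambda$. Hautus's criterion [16] states that in this situation there is a real $G_p$ such that all eigenvalues of $A_{zz}-G_pA_{xz}$ have real part $<-\lambda$. Hence there are numbers $\lambda<\lambda'<\lambda_1<\lambda_2$ and symmetric matrices $P_p\ge I$ with
$$v^TP_p(A_{zz}-G_pA_{xz})v\le-\lambda_2\,v^TP_pv\qquad(v\in\mathbb R^q,\ p\in Z).\tag{5}$$

The points $C_0p$ are distinct. So we can choose smooth bounded matrix functions $G(s)$ and $P(s)=P(s)^T\ge I$ that equal $G_p$ and $P_p$ near $C_0p$. Choose also a smooth $\chi:\mathbb R^m\to[0,1]$ that vanishes exactly on $C_0Z$. If $Z=\emptyset$, take $G=0$, $P=I$, $\chi=1$. For $\Gamma>0$, put
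$$C(s)=\big(I_m,\ \kappa\varepsilon\,\iota\varphi^T\big),\qquad B(s)=\frac1\varepsilon\begin{pmatrix}I_m\\ N\end{pmatrix},\qquad N=G(s)+\Gamma\chi(s)P(s)^{-1}\varphi\,\iota^T,\tag{6}$$
where $\varphi=\varphi(s_1/\varepsilon)$. Equation (3) says that $C(s)X=s$. We shall choose $\Gamma$ large and then $\varepsilon$ small.

$2^\circ)$ *The error system.* Let $d(X,E)=g(X+E)-g(X)$. It is $L$-Lipschitz in $E$, and
$$|d(X,E)-d(X',E)|\le\omega(|X-X'|)\,|E|\qquad(X,X'\in\Omega)\tag{7}$$
for some modulus of continuity $\omega$. For $|E|\le1$ this follows from $d=\int_0^1Dg(X+\tau E)E\,d\tau$. For $|E|\ge1$ the left side is at most $2L|X-X'|$.

Let $v=E^z$ and $w=C(s)E$. Subtracting (1) from (2) gives
$$\begin{aligned}\dot v&=d^z-\varepsilon^{-1}Nw,\\ \dot w&=-\varepsilon^{-1}w+d^x+\kappa\dot s_1(\varphi'\cdot v)\,\iota+\kappa\,\iota\varphi^T(\varepsilon d^z-Nw).\end{aligned}\tag{8}$$
We measure the error by
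$$W=|v|_x+\varepsilon^{-1/2}|w|,\qquad |v|_x^2=v^TP(x)v.$$

Define
$$Q(X,v)=v^TP(x)\big(d^z-G(x)d^x\big)+\tfrac12v^T\big(DP(x)f^x(X)\big)v,$$
with $d$ evaluated at $(X,(0,v))$. There is a constant $a_0$ with
$$Q\le a_0|v|_x^2\qquad(X\in\Omega).\tag{9}$$

Let $U$ be an open neighbourhood of $Z$, with $U=\emptyset$ if $Z=\emptyset$. Shrink it so that $G(x)$ and $P(x)$ are locally constant on $U$. As $(X,v)\to(p,0)$ we have $d=Df(p)(0,v)+o(|v|)$. By (5), after shrinking $U$ again, there is $r_0>0$ with
$$Q\le-\lambda_1|v|_x^2\qquad(X\in\Omega\cap U,\ |v|_x\le2r_0).\tag{10}$$
If $g$ is confining, then $d=-(0,v)+O(1)$, and so for some $K_0$
$$Q\le-|v|_x^2+K_0|v|_x\qquad(X\in\Omega\cap U).\tag{11}$$
Otherwise put $K_0=0$. None of $a_0,U,r_0,K_0$ depends on $\Gamma$ or $\varepsilon$.

$3^\circ)$ *Bounds uniform in $\varepsilon$.* Fix $\Gamma$ and consider a solution on $[0,1]$ with $\nu=W(0)>0$. The constants $K,K_1$ below are independent of $\varepsilon$ and of the solution. By (8), almost everywhere,
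$$\tfrac d{dt}|v|\le K_1\big(|v|+|w|/\varepsilon\big),\qquad \tfrac d{dt}|w|\le-|w|/\varepsilon+K_1\big(|v|+|w|\big).$$
The singular terms cancel in the derivative of $|v|+K_1|w|$, so Gronwall's inequality gives $|v|+|w|\le K\nu$. Since $|w(0)|\le\sqrt\varepsilon\,\nu$, it follows that
$$|w(t)|\le\big(\sqrt\varepsilon\,e^{-t/\varepsilon}+K\varepsilon\big)\nu,\qquad |v(t)-v(t')|\le K\big(|t-t'|+\sqrt\varepsilon\big)\nu.\tag{12}$$
In particular $|E-(0,v)|\le K\sqrt\varepsilon\,\nu$.

Now take any sequence of such solutions $(X_k,E_k)$ with $\varepsilon_k\to0$. By (7), (12) and the Arzelà–Ascoli theorem, along a subsequence we have uniform limits
$$X_k\to X,\quad s_k\to x,\quad \frac{v_k}{\nu_k}\to\bar v,\quad \frac{d(X_k,E_k)}{\nu_k}\to\bar d,\quad \frac{Q(X_k,v_k)}{\nu_k^2}\to\bar Q.$$
Here $X=(x,z)$ is an orbit in $\Omega$, $\bar v$ is Lipschitz, and $\bar d$ is also the limit of $d(X_k,(0,v_k))/\nu_k$. Moreover
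$$|\bar v(0)|_x\le1,\qquad W_k(1)/\nu_k\to|\bar v(1)|_x.\tag{13}$$

Let $\xi=\xi_k$ solve
$$\varepsilon\dot\xi+\xi=\dot s_1\varphi'(\theta)=\varepsilon\tfrac d{dt}\varphi(\theta),\qquad\xi(0)=0.\tag{14}$$
It is uniformly bounded. Apply variation of constants to the second equation of (8), and divide by $\varepsilon_k\nu_k$. The initial term has $L^1$ norm at most $\sqrt{\varepsilon_k}$, and the last term of (8) contributes $O(\sqrt{\varepsilon_k})$. The kernel $\varepsilon^{-1}e^{-t/\varepsilon}$ is an approximate identity, and $\bar d,\bar v$ are continuous. Hence
$$\frac{w_k}{\varepsilon_k\nu_k}-\bar d^x-\kappa(\xi_k\cdot\bar v)\,\iota\to0\quad\text{in }L^1(0,1).\tag{15}$$

$4^\circ)$ *Averaging.* We drop the index $k$ and write $\rightharpoonup$ for weak-$*$ convergence in $L^\infty(0,1)$. Along a further subsequence, $\varphi\rightharpoonup\bar\varphi$ and $\varphi\xi^T\rightharpoonup H$. If $F$ and $\varepsilon\dot F$ are uniformly bounded, then $\varepsilon\dot F\rightharpoonup0$. We use this repeatedly.

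First, (14) gives $\xi=\varepsilon\frac d{dt}(\varphi-\xi)$, so $\xi\rightharpoonup0$.

Next, let $\Psi(\theta,z)=\int_0^\theta(1-\kappa\varphi'(\tau)\cdot z)\varphi(\tau)\,d\tau$. The integrand is odd and periodic, so $\Psi$ is periodic in $\theta$. By (4),
$$f_1\varphi=\varepsilon\tfrac d{dt}\Psi(\theta,z)+O(\varepsilon),$$
and therefore $f_1(X)\bar\varphi=0$ a.e. If the limit orbit is nonconstant, (H2) gives $\bar\varphi=0$ a.e. If it is an equilibrium, then $\chi(x)=0$. In both cases $\chi(x)\bar\varphi=0$.

Finally we bound $H$ from below. For a unit vector $a\in\mathbb R^q$,
$$(a\cdot\xi)^2=(a\cdot\varphi)(a\cdot\xi)-\tfrac\varepsilon2\tfrac d{dt}\big(a\cdot(\varphi-\xi)\big)^2\rightharpoonup a^THa.$$
Put $\eta(\theta)=a\cdot\varphi'(\theta)$. By (14),
$$\dot s_1\eta^2=(a\cdot\xi)(\eta-\dot s_1\eta')+\varepsilon\tfrac d{dt}\big(\eta\,a\cdot\xi\big),$$
and $|\eta-\dot s_1\eta'|\le K_2$ with $K_2$ independent of $a,\Gamma,\varepsilon$.

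Integrate this identity over an interval $I\subset[0,1]$. Substituting $s_1$ for $t$ shows that the left side tends to $\langle\eta^2\rangle\int_If_1\,dt$, where the mean value is $\langle\eta^2\rangle=\frac12\sum_jj^2a_j^2\ge\frac12$. The Cauchy–Schwarz inequality gives
$$\tfrac14\Big(\int_If_1\,dt\Big)^2\le K_2^2\,|I|\int_Ia^THa\,dt.$$
Shrinking $I$ to a Lebesgue point of $H$, we obtain, almost everywhere and for all unit $a$,
$$a^THa\ge f_1(X)^2/(4K_2^2).$$

Insert (15) into the first equation of (8). The terms containing $\varphi$ alone or $\xi$ alone disappear in the limit, and we are left with
$$\dot{\bar v}=\bar d^z-G(x)\bar d^x-\kappa\Gamma\chi(x)P(x)^{-1}H\bar v.$$
Consequently
$$\tfrac12\tfrac d{dt}|\bar v|_x^2\le\bar Q-\beta\Gamma\chi(x)f_1(X)^2\,|\bar v|_x^2\quad\text{a.e.},\tag{16}$$
where $\beta=\kappa/(4K_2^2\sup\|P\|)$ does not depend on $\Gamma$. Thus the motion of the signal damps all $q$ remaining directions at once.

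$5^\circ)$ *Contraction over unit time.* The initial points in $\Omega$ with $X([0,1])\not\subset U$ form a compact set without equilibria. On each such orbit $f_1\ne0$ a.e., so $x(t)$ lies outside the finite set $C_0Z$ during some subinterval. By compactness there is $J>0$ such that
$$\int_0^1\chi(x)f_1(X)^2\,dt\ge J$$
on all these orbits. Put $R=1+2K_0$ and $\gamma=\min\{e^{-\lambda'},\frac12,r_0/R\}$, and fix $\Gamma$ with $e^{a_0-\beta\Gamma J}<\gamma$.

We claim that for all sufficiently small $\varepsilon$, every solution satisfies the following.

- **(A)** $W(1)\le\gamma W(0)$ if $X([0,1])\not\subset U$.
- **(B)** $W(1)\le e^{-\lambda'}W(0)$ if $X([0,1])\subset U$ and $W(0)\le r_0$.
- **(C)** $W(1)\le\frac12W(0)+K_0$ if $X([0,1])\subset U$ and $g$ is confining.

If $W(0)=0$, then $E\equiv0$. So if one of these statements failed along a sequence $\varepsilon_k\to0$, we could apply $3^\circ)$ and $4^\circ)$ to the offending solutions.

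For (A), the limit orbit also leaves $U$. Then (9) and (16) give $|\bar v(1)|_x\le e^{a_0-\beta\Gamma J}<\gamma$, contrary to (13).

For (B), we have $\nu_k\le r_0$. By (10), $\bar Q\le-\lambda_1|\bar v|_x^2$ whenever $|\bar v|_x<2$. Since $|\bar v(0)|_x\le1$, this holds throughout $[0,1]$. Hence $|\bar v(1)|_x\le e^{-\lambda_1}<e^{-\lambda'}$, again contrary to (13).

For (C), failure and (13) force $K_0/\nu_k$ to be bounded, so we may assume $K_0/\nu_k\to b_0$. By (11) and (16), $|\bar v(1)|_x\le e^{-1}+b_0<\frac12+b_0$, a contradiction. This proves the claim.

Fix such an $\varepsilon$. Then $W$ and $|E|$ are comparable, uniformly on $\Omega$, and $|E|$ grows by at most a fixed factor in unit time. The system is autonomous, so (A)–(C) apply on every interval $[j,j+1]$.

Once $W(j)\le r_0$, (A) and (B) multiply $W$ by at most $e^{-\lambda'}$ at each later step. If $Z=\emptyset$, only (A) occurs, and no smallness is needed. If $g$ is confining, then $W(j+1)\le\frac12W(j)+K_0$ for every $j$, so $W(j)\le R$ for all large $j$. The next step of type (A) then brings $W$ down to at most $r_0$. We have proved the following.

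**Theorem 1.** *Assume (H1) and (H2), and let $U$ be any neighbourhood of $Z$. There are smooth $h,B,C$, with $h$ arbitrarily $C^1$-close to $C_0X$ near $\Omega$, and constants $\lambda'>\lambda$, $M$, $\rho>0$, such that (1), (2) have these properties for all $X(0)\in\Omega$.*

*(i) If $|E(0)|\le\rho$, then $|E(t)|\le Me^{-\lambda't}|E(0)|$ for $t\ge0$.*

*(ii) If $Z=\emptyset$, this estimate holds for every $Y(0)\in\mathbb R^n$.*

*(iii) If $g$ is confining and the drive lies outside $U$ at arbitrarily large times, then $E(t)=O(e^{-\lambda't})$ for every $Y(0)\in\mathbb R^n$.*

For small $\rho$, the response in (i) stays where $g=f$, so (i) holds for the exact copy of any $C^1$ system. If the equilibria are hyperbolic and $U$ is small, (iii) covers every drive orbit that does not converge to an equilibrium.

We now remove the hypotheses and count the signals. Let $\mu$ be the largest of $1$ and the numbers
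$$\dim_{\mathbb C}\ker\big(Df(p)-\zeta I\big),\qquad p\in Z,\quad \operatorname{Re}\zeta\ge-\lambda.$$

Fewer than $\mu$ signals never suffice, by the argument behind Hautus's test. Consider any $C^1$ scheme $\dot Y=F(Y,h(X))$ with $m\ge1$ signals and $F(Y,h(Y))=f(Y)$ near $\Omega$. When $X\equiv p$, its linearization is
$$A=Df(p)-D_sF\,Dh(p).$$
An eigenspace of $Df(p)$ of dimension greater than $m$ meets $\ker Dh(p)$ nontrivially, so its eigenvalue is also an eigenvalue of $A$. But (i) implies $\|e^{tA}\|\le Me^{-\lambda't}$. Hence (i) requires $m\ge\mu$.

Conversely, take $m=\mu$. If $\mu=n$, the feedback of [2] with $-u>L+\lambda$ gives (i)–(iii), so assume $\mu<n$. Almost every real $m\times n$ matrix satisfies (H1) and has rank $m$, since each of the finitely many requirements fails only within the zero set of a nonzero polynomial in the entries. Fix such a $C_0$, and coordinates as above.

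Property (H2) can fail for every matrix. An example is $\dot X=iX$ on the unit sphere of $\mathbb C^2$, where each real linear function vanishes on some orbit. We restore (H2) by a polynomial perturbation, in the manner of the embedding theorems [17,18].

Let $\mathcal P$ be the space of polynomials of degree at most $2n+1$, and let $\phi_t$ be the flow of $g$. For $\mathbf t=(t_0,\dots,t_n)\in(0,\infty)^{n+1}$, consider the open set of $X$ for which the points $X_i=\phi_{t_i}(X)$ are distinct. On its product with $\mathcal P$, define the $C^1$ map
$$(X,\pi)\longmapsto\big(\nabla(x_1+\pi)(X_i)\cdot g(X_i)\big)_{i=0}^n.$$
Its derivative in $\pi$ is onto. Indeed, $g(X_i)\neq0$, and the polynomial
$$Y\mapsto g(X_i)\cdot(Y-X_i)\prod_{j\ne i}|Y-X_j|^2$$
changes the $i$th component and no other. The zero set is therefore empty or a $C^1$ manifold of dimension $\dim\mathcal P-1$, and its projection to $\mathcal P$ has measure zero.

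The set of pairs $(\mathbf t,\pi)$ for which a zero exists is $\sigma$-compact. By Fubini's theorem, for almost every $\pi$ there is no zero for almost every $\mathbf t$. Fix such a $\pi$. Suppose that the derivative of $x_1+\pi$ vanished along a nonconstant orbit on a set $T$ of times of positive measure. Almost every $\mathbf t\in T^{n+1}$ gives distinct points, since coincidences require $t_i-t_j$ to lie in a countable set. This would produce zeros for a set of $\mathbf t$ of positive measure, a contradiction.

Take such a $\pi$ very small, multiply it by a fixed cut-off equal to $1$ near $\Omega$, and add the product to $x_1$. This defines a smooth diffeomorphism $\psi$, as close to the identity as we wish and equal to it outside a compact set. In the coordinates $\psi(X)$, (H2) holds, and (H1) persists because it is an open condition. The transformed $g$ still has a bounded Jacobian, and is confining if $g$ is. Since $\psi$ is bi-Lipschitz, Theorem 1 gives the following.

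**Theorem 2.** *For every $C^1$ system and every limit set with finitely many equilibria, the least number of signals for which (i) can be achieved is exactly $\mu$. With this number, (i)–(iii) are all achieved by the linear feedback (2), after an arbitrarily small smooth change of coordinates. In particular, one scalar signal synchronizes every limit set without equilibria, globally and at any prescribed exponential rate.*

Neither the dimension nor the number of positive Lyapunov exponents enters $\mu$. The price is a large gain, of order $\Gamma/\varepsilon$. Our proof gives no explicit value of $\varepsilon$, and we have not analysed noise.

Two examples show that the form of the result is forced. The first shows that *a fixed linear signal may need all $n$ components*, even when there are no equilibria. For $n\ge3$, consider in $\mathbb C\times\mathbb R^{n-2}$ the closed curves
$$X(t)=\big(\varrho e^{it}+\varrho y_1+\tfrac i2y_1^2,\ y\big),\qquad1\le\varrho\le2,\quad|y|\le\tfrac12.$$
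For fixed $y$ they are nested circles, and they are the orbits of a smooth vector field. Two of them with the same $\varrho$ and phase, at $y=\bar y\pm\frac12\delta$, differ by the constant vector $((\varrho+i\bar y_1)\delta_1,\delta)$. The directions of these vectors contain an open cone.

Let $\Omega$ be a disjoint union of finitely many rotated and translated copies, chosen so that every direction occurs, and extend the field with compact support. Any linear signal with fewer than $n$ components then takes identical values on two orbits that remain a fixed positive distance apart. No receiver can synchronize from it. Yet all orbits are circles parallel to finitely many planes, so almost every row $C_0$ satisfies (H2). Theorem 1(ii) therefore applies with one signal, with $g=f$, and without changing coordinates.

The second example shows that *the restriction on the drive in Theorem 1(iii) cannot be dropped*. On $\mathbb C$ take
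$$f(X)=e^{i(\pi/4+|X|^2)}X,\qquad\Omega=\{|X|^2\le9\pi/4\}.$$
The only equilibrium is a focus at $0$. No nonconstant orbit is straight, since $|X|\sin(\pi/4+|X|^2)$ would then be constant over an interval of $|X|$. So every nonzero row satisfies (H1) and (H2).

With $m=1$ and the drive at $0$, any response (2) becomes $\dot Y=g(Y)-b\,(a\cdot Y)$ for some constant vectors $a,b$. If $|a||b|<1$, the linearization has trace $\sqrt2-a\cdot b>0$, and (i) fails. Otherwise choose a unit vector $Y_0$ with $a\cdot Y_0=1/|b|$, and $\tau>0$ with $\tau^2\le2\pi$ and $e^{i(\pi/4+\tau^2)}Y_0=b/|b|$. Then $\tau Y_0\in\Omega$ is a second rest point of the response.

We turn to the systems considered in [2], writing $x,y,z$ now for their scalar coordinates. The Lorenz system [19] is
$$\dot x=\sigma(y-x),\qquad\dot y=rx-y-xz,\qquad\dot z=xy-bz,$$
with $\sigma=10$ and $b=8/3$.

First let $\Omega$ be any limit set without equilibria, such as the unstable cycle at $r=24.5$ together with its mirror image under $(x,y,z)\mapsto(-x,-y,z)$. The signal $z$ cannot distinguish the two cycles, but it satisfies (H2). Indeed, if $z$ were constant on an orbit, $(x,y)$ would be a bounded solution of a constant planar linear system with negative trace. The orbit would then converge to an equilibrium in $\Omega$. Theorem 1(ii) gives global synchronization, at any prescribed rate, by
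$$s=z+\kappa\varepsilon(x\sin\theta+y\sin2\theta),\qquad\theta=s/\varepsilon,$$
$$\dot Y=g(Y)-\frac1\varepsilon\big[Y_3+\kappa\varepsilon(Y_1\sin\theta+Y_2\sin2\theta)-s\big]\,(\Gamma\sin\theta,\ \Gamma\sin2\theta,\ 1)^T.$$

Next let $r=28$, let $\Omega$ be any limit set, such as a trapping ellipsoid, and take $C_0X=x+\alpha z$. At the origin the eigenvectors are multiples of $(0,0,1)$ and of two vectors $(1,*,0)$. At the other two equilibria, the first two rows of the Jacobian show that no eigenvector has zero $x$-component. Also, $x$ separates the three equilibria. Thus (H1) holds for every $\lambda$ when $\alpha\ne0$ is small.

To check (H2), suppose $x+\alpha z=k$ along an orbit. If $x$ is constant, so are $z$ and $y=x$. Otherwise differentiation gives
$$y=\Phi(x)=\frac{(\sigma-b)x+bk}{\sigma+\alpha x}$$
on an interval of $x$. The equation for $\dot y$ becomes the identity of rational functions
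$$\sigma\Phi'(\Phi-x)=rx-\Phi-x(k-x)/\alpha.$$
This is impossible, because only the left side stays bounded as $x\to\infty$. The three equilibria are hyperbolic. So, with confining $g$, one signal synchronizes every response state, at any prescribed rate, to every drive orbit in $\Omega$ off their stable manifolds.

Finally, consider the Rössler system [20],
$$\dot x=-y-z,\qquad\dot y=x+ay,\qquad\dot z=b+z(x-c),$$
with $a=b=0.2$, $c=5.7$, and take $C_0X=z$. If $z$ is constant on an orbit, then $z\ne0$, so $x$ is constant and $y=-z$. This gives (H2). The two equilibria $(az,-z,z)$ have distinct nonzero values of $z$. At either of them, the third and first rows of the Jacobian show that no eigenvector has zero $z$-component. This gives (H1) for every $\lambda$. Theorem 1 therefore applies to every limit set of the Rössler system, with one signal and at any prescribed rate.

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

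[2] C. P. Li and W. H. Deng, Synchronization of limit sets, arXiv:nlin/0510015 (2005).

[3] P. Ashwin, J. Buescu and I. Stewart, Nonlinearity **9**, 703 (1996).

[4] D. Huang, Phys. Rev. E **71**, 037203 (2005).

[5] J. H. Peng, E. J. Ding, M. Ding and W. Yang, Phys. Rev. Lett. **76**, 904 (1996).

[6] G. Grassi and S. Mascolo, IEEE Trans. Circuits Syst. I **44**, 1011 (1997).

[7] H. Nijmeijer and I. M. Y. Mareels, IEEE Trans. Circuits Syst. I **44**, 882 (1997).

[8] J. P. Gauthier, H. Hammouri and S. Othman, IEEE Trans. Automat. Control **37**, 875 (1992).

[9] V. Andrieu and L. Praly, SIAM J. Control Optim. **45**, 432 (2006).

[10] P. Bernard, V. Andrieu and L. Praly, arXiv:1509.04865.

[11] R. G. Sanfelice and L. Praly, Convergence of nonlinear observers on $\mathbb R^n$ with a Riemannian metric, Parts I–III, arXiv:1412.6730, 1606.05834, 2102.08340.

[12] D. J. Stilwell, E. M. Bollt and D. G. Roberson, SIAM J. Appl. Dyn. Syst. **5**, 140 (2006).

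[13] P. Combes, A. K. Jebai, F. Malrait, P. Martin and P. Rouchon, arXiv:1510.00338.

[14] J. Nash, Ann. of Math. **60**, 383 (1954).

[15] D. G. Luenberger, IEEE Trans. Automat. Control **16**, 596 (1971).

[16] M. L. J. Hautus, Indag. Math. **32**, 448 (1970).

[17] D. Aeyels, SIAM J. Control Optim. **19**, 595 (1981).

[18] T. Sauer, J. A. Yorke and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).

[19] C. Sparrow, *The Lorenz Equations: Bifurcations, Chaos, and Strange Attractors*, Springer, New York, 1982.

[20] O. E. Rössler, Phys. Lett. A **57**, 397 (1976).
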